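# Positive GKM Graphs of Complexity One and Todd Genus One come from Smooth Fano Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charton and Kessler proved, with the help of a computer search, that a positive Hamiltonian GKM space of dimension six is diffeomorphic to a smooth Fano threefold. We characterize the GKM graphs of smooth Fano varieties of complexity one in every dimension, by positivity and a condition on Todd genera. It follows that their theorem needs no symplectic form, and that its cohomological version holds in all dimensions. For positive Hamiltonian GKM spaces of dimension six we upgrade the diffeomorphism to an equivariant symplectomorphism. Finally, we show that the statement about diffeomorphisms fails in every higher dimension and every positive complexity.

## 1 Introduction

Let a compact torus $T$ of dimension $d$ act effectively on a compact connected almost complex manifold $M$ of dimension $2n$, preserving the almost complex structure. We call $M$ a **GKM manifold** if the fixed points are isolated, the weights at each of them are pairwise linearly independent, and the orbits of dimension at most one form a finite union of two-spheres. The fixed points and these spheres are the vertices and edges of the **GKM graph**. The **complexity** is $n-d$, and $M$ is **positive** if $c_1(M)$ is positive on each of the spheres. An **isotropy submanifold** is a component of $M^H$ for a closed subgroup $H\subseteq T$; in particular, $M$ is one.

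If the almost complex structure is compatible with an invariant symplectic form $\omega$ that has a moment map $\phi$, then $M$ is a **Hamiltonian GKM space**. Such a space is positive if $[\omega]=c_1(M)$, that is, if it is **monotone**. Positivity is much weaker than monotonicity: on a smooth Fano variety it holds for every invariant Kähler form.

Fine and Panov [FP] conjectured that monotone symplectic six-manifolds with a Hamiltonian circle action are diffeomorphic to Fano threefolds; see [LP] for evidence. Monotone spaces of complexity one were studied by Sabatini and Sepe [SS], and the tall ones were classified by Charton, Sabatini and Sepe [CSS]. Konstantis, Sabatini and Zoller [KSZ] proved finiteness results for monotone GKM$_3$ spaces.

Our starting point is the theorem of Charton and Kessler [CK, Theorem 1.4]: *a positive Hamiltonian GKM space of dimension six and complexity one is diffeomorphic to a smooth Fano threefold.* Its proof lists the possible graphs by computer and compares the result with the classification of Fano threefolds.

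**Question 1.1.** Is the symplectic form needed in this theorem? Can the diffeomorphism respect the action and the form? What remains true in higher dimensions?

### 1.1 Results

The first result is combinatorial. Abstract GKM graphs and the Todd condition are defined in Subsection 2.1.

**Theorem 1.2.** *Let $n\ge 3$. An $n$-valent abstract GKM graph of complexity one is the GKM graph of a holomorphic torus action on a smooth Fano variety if and only if it is positive and satisfies the Todd condition.*

**Theorem 1.3.** *Let $M$ be a positive GKM manifold of dimension $2n\geq 6$ and complexity one, all of whose isotropy submanifolds have Todd genus one. Then there is a smooth Fano variety $X$ with the same GKM graph, and the following hold.*

*(a) If $H^{\mathrm{odd}}(M;\mathbb Z)=0$, there is a ring isomorphism $H^*(M;\mathbb Z)\cong H^*(X;\mathbb Z)$ that preserves Chern classes.*

*(b) If moreover $n=3$ and $M$ is simply connected, then $M$ is diffeomorphic to $X$.*

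*For a Hamiltonian GKM space, the assumptions on Todd genera, odd cohomology and the fundamental group are automatic. In that case $X$ has an invariant Kähler form whose moment map agrees with $\phi$ on the fixed points.*

By [KMM], it follows that positive Hamiltonian GKM spaces of complexity one have only finitely many cohomology rings and Chern numbers in each dimension.

**Theorem 1.4.** *Every positive Hamiltonian GKM space of dimension six and complexity one is equivariantly symplectomorphic to a smooth Fano threefold with a holomorphic action and an invariant Kähler form.*

**Theorem 1.5.** *For all $n\ge4$ and $2\le d<n$, there is a positive Hamiltonian GKM space of dimension $2n$, with a torus of dimension $d$, that is not homotopy equivalent to any smooth Fano variety.*

A positive space of complexity zero is a toric Fano variety, by Delzant's theorem and Kleiman's criterion. So the range of the theorem of Charton and Kessler is now determined.

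**Corollary 1.6.** *Let $2\le d\le n$. The statement "every positive Hamiltonian GKM space of dimension $2n$ with a $d$-dimensional torus is diffeomorphic to a smooth Fano variety" holds if and only if $d=n$ or $n=3$.*

We do not decide whether *monotone* Hamiltonian GKM spaces of complexity at least two are diffeomorphic to Fano varieties.

Theorem 1.2 is proved in two steps, without a computer and without any classification of Fano varieties. In the **first step** we attach a polyhedral complex to the graph. We show that the anticanonical moment map embeds each component of its tall part as a star-shaped set. In the **second step** we turn these components into concave functions and build the variety from them.

The second step uses the construction of Altmann and Hausen [AH], in the form of the divisorial polytopes of Ilten and Süß [IS1, IS2]. The polyhedral complex is a combinatorial version of the skeleton of Karshon and Tolman [KT2]; see [CSS, Liu] for related uses of that skeleton. Theorem 1.4 rests on their classification of tall spaces, to which we add an analysis of paintings and an extension over the boundary of the moment polygon.

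The eight-manifold behind Theorem 1.5 is a version of an example of Goertsches, Konstantis and Zoller [GKZ2], who used it to show that GKM graphs do not determine Hamiltonian spaces. What we add is that no Fano variety has its homotopy type, even after taking products with spheres.

### 1.2 Structure of the Article

- **Section 2** fixes notation and states the results we quote.
- **Section 3** associates concave functions to a positive graph.
- **Section 4** constructs the Fano variety and proves Theorems 1.2 and 1.3.
- **Section 5** proves Theorem 1.4.
- **Section 6** proves Theorem 1.5.

## 2 Preliminaries

### 2.1 Abstract GKM Graphs

Let $\Lambda\subset\mathfrak t^*$ be the weight lattice of $T$. An **abstract GKM graph** $\Gamma$ (compare [CK, Section 5]) is a finite connected $n$-valent graph with a weight $w(e)\in\Lambda$ for each directed edge, such that $w(\bar e)=-w(e)$ and:

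1. the weights at each vertex generate $\Lambda$;
2. the weights at each vertex are pairwise linearly independent;
3. for each edge $e=(p,q)$, there is a bijection from the weights at $p$ to those at $q$ that preserves classes modulo $\mathbb Z w(e)$.

Its complexity is $n-d$. Let $\psi(p)$ be minus the sum of the weights at $p$. By (3), for every edge $e=(p,q)$ there is an integer $\mathcal C_1(e)$ with
$$\psi(q)-\psi(p)=\mathcal C_1(e)\,w(e).$$
The graph is **positive** if all $\mathcal C_1(e)>0$. For a GKM manifold, $\mathcal C_1(e)$ is the value of $c_1$ on the sphere of $e$, by localization.

For a subgroup $L\subseteq\Lambda$, let $\Gamma_L$ consist of all vertices and of the edges with weight in $L$. The components of the graphs $\Gamma_L$ are the **isotropy subgraphs**. Let $G$ be one. By (3), the lattice $L_G$ generated by the weights of $G$ at a vertex is the same at all vertices of $G$. So is the family of classes in $\Lambda/L_G$ of all $n$ weights. Moreover, $G$ is a component of $\Gamma_{L_G}$, so it is determined by one vertex and its weights there.

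A vector $v\in\mathfrak t$ is **generic** if no weight vanishes on it. A vertex is then a **local minimum** of $G$ if all weights of $G$ at that vertex are positive on $v$. The **Todd condition** requires each isotropy subgraph to have exactly one local minimum, for each generic $v$.

**Lemma 2.1.** *Let $M$ be a positive GKM manifold of complexity one whose isotropy submanifolds have Todd genus one. Then its graph is a positive abstract GKM graph satisfying the Todd condition. The stabilizer of every orbit of dimension at least two lies in a proper subtorus.*

*Proof.* Conditions (1)–(3) hold because the action is effective and GKM. If $H$ is the annihilator of $L$, then $\Gamma_L$ is the union of the graphs of the components of $M^H$. The Todd genus of such a component is its number of local minima [HT]. By positivity, each component of $\Gamma_L$ contains a local minimum, namely a vertex minimizing $\langle\psi,v\rangle$. So each isotropy submanifold has a non-empty connected graph with exactly one local minimum.

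Let $H$ be the stabilizer of an orbit of dimension at least two. The component of $M^H$ through this orbit contains a fixed point, and at least two weights there are trivial on $H$. Hence the character group of $H$ is generated by $n-2=d-1$ elements. By the Smith normal form, some primitive character is trivial on $H$. ∎

In a Hamiltonian GKM space, a generic component of $\phi$ restricts on each isotropy submanifold to a Morse function with even indices. It therefore has a unique local minimum there. Thus all these Todd genera equal one, and $M$ is simply connected without odd cohomology. We choose signs so that $\phi(q)-\phi(p)$ is a positive multiple of $w(p,q)$.

### 2.2 Quoted Results

**Theorem 2.2** ([GKZ1, Theorem 3.1]). *Consider two GKM manifolds without odd integral cohomology, in which the stabilizers of orbits of dimension at least two lie in proper subtori. An isomorphism of their GKM graphs induces an isomorphism of integral cohomology rings preserving Chern classes. If the manifolds are simply connected and six-dimensional, they are diffeomorphic.*

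**Lemma 2.3.** *On a smooth projective variety with a holomorphic GKM action, a class in $H^2(\,\cdot\,;\mathbb R)$ that is positive on the invariant spheres is ample.*

*Proof.* By the Białynicki-Birula decomposition, divisors span $H^2$. Every effective curve is rationally equivalent to an effective invariant one [FMSS]. So the finitely many invariant spheres generate the closed cone of curves, and Kleiman's criterion applies. ∎

We also need two results of Karshon and Tolman. They concern connected Hamiltonian spaces of complexity one whose moment map is proper onto a subset of a convex open set, as a map to that open set. An orbit is **exceptional** if all other nearby orbits in its moment fiber have smaller stabilizer. The space is **tall** if no reduced space is a point.

For a tall space there is a homeomorphism $(\phi,\pi)\colon M/T\to\phi(M)\times\Sigma$, with $\Sigma$ a closed oriented surface [KT2, Proposition 2.2]. A **painting** is a continuous map $f$ from the set of exceptional orbits to $\Sigma$ such that $(\phi,f)$ is injective. The painting of $M$ is the restriction of $\pi$.

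**Theorem 2.4** ([KT2, Theorem 1]). *Suppose two tall spaces have the same Duistermaat–Heckman measure and the same genus. Suppose their sets of exceptional orbits are identified by a homeomorphism preserving moment maps and isotropy representations, under which their paintings are homotopic through paintings. Then there is an equivariant symplectomorphism between them that preserves the moment maps.*

A **$\phi$-diffeomorphism** $M/T\to M'/T$ is a diffeomorphism that preserves the orientation and the moment map and that, together with its inverse, lifts to an equivariant diffeomorphism near each exceptional orbit.

**Theorem 2.5** ([KT1, Propositions 3.3 and 4.2]). *Suppose two complexity one spaces have the same Duistermaat–Heckman measure, and that for each of them $H^2(M/T;\mathbb Z)$ injects into the cohomology of a regular reduced space. If their quotients are $\phi$-diffeomorphic, then the spaces are equivariantly symplectomorphic.*

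## 3 From a Positive Graph to Concave Functions

In this section and the next, $\Gamma$ is a positive abstract GKM graph with $d=n-1\ge 2$ that satisfies the Todd condition.

### 3.1 Convexity

For an isotropy subgraph $G$, let $P_G$ be the convex hull of $\psi(G)$, and let $\mathring P_G$ be its relative interior. Put $P=P_\Gamma$.

**Lemma 3.1.** *Let $v\in\mathfrak t$. A vertex of $G$ minimizes $\langle\psi,v\rangle$ on $G$ if and only if all weights of $G$ at that vertex are non-negative on $v$. These vertices are the vertices of a single component $G^v$ of $\Gamma_{L_G\cap v^\perp}$.*

*Proof.* Let $Q$ be the set of vertices at which all weights of $G$ are non-negative on $v$. By positivity, $Q$ contains every minimizer. By (3), $Q$ is a union of vertex sets of components of $\Gamma_{L_G\cap v^\perp}$, and $\langle\psi,v\rangle$ is constant on each of them.

Fix a generic $v'$. On each such component, a vertex minimizing $\langle\psi,v'\rangle$ is a local minimum of $G$ for $v+\varepsilon v'$, with $\varepsilon>0$ small. The Todd condition leaves only one component. ∎

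Thus the faces of $P_G$ are the polytopes $P_{G^v}$. The tangent cone of $P_G$ at $\psi(p)$ is spanned by the weights of $G$ at $p$.

### 3.2 Cells

A **cell** is an isotropy subgraph whose weights at a vertex are linearly independent. If $N$ is a cell, Lemma 3.1 shows that $N'\mapsto P_{N'}$ is a bijection from the cells contained in $N$ to the faces of $P_N$.

Fix a vertex $p$ with weights $\alpha_1,\dots,\alpha_n$. The integer relations among them are the multiples of one vector $\xi\in\mathbb Z^n$. By (2), $\xi$ has at least three non-zero entries. For $I\subseteq\{1,\dots,n\}$ write $\xi_I=(\xi_i)_{i\in I}$.

The weights $\alpha_j$, $j\notin I$, are independent exactly when $\xi_I\ne0$. A weight $\alpha_i$ with $i\in I$ lies in their integer span exactly when $\xi_I=\pm e_i$. So the cells through $p$ are indexed by the sets $I$ with
$$\sum_{i\in I}|\xi_i|\ge2,$$
where the cell $N_I$ has weights $\alpha_j$, $j\notin I$. We have $N_I\subseteq N_J$ if and only if $J\subseteq I$. All vertices and edges of $\Gamma$ are cells.

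Let $N=N_I$. The vector $\xi_I$ generates the relations among the classes of the $\alpha_i$, $i\in I$, in $\Lambda/L_N$. Up to sign and order, it therefore does not depend on $p\in N$. We call $N$ **short** if $\xi_I$ has entries of both signs, and **tall** otherwise. A cell containing a tall cell is tall.

Define
$$\rho\colon\mathbb R^n\to\mathfrak t^*,\qquad \rho(y)=\psi(p)+\sum_j y_j\alpha_j .$$
Its fibers are lines parallel to $\xi$, and $\rho(1,\dots,1)=0$. By Lemma 3.1, near a point of $\mathring P_N$ we have
$$P=\rho\{y_i\ge0\text{ for } i\in I\},\qquad P_{N_J}=\rho\{y_i\ge0\text{ for } i\in I,\ y_j=0\text{ for }j\in J\}\tag{3.1}$$
for every cell $N_J\supseteq N$.

**Lemma 3.2.** *(a) If $N$ is short, then $P_N$ is a proper face of $P$. Every cell $N'$ with $\mathring P_{N'}\cap P_N\ne\emptyset$ is contained in $N$, and so is short.*

*(b) Every vertex and every edge of $P$ is $P_N$ for a short cell $N$.*

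*(c) The origin is an interior point of $P$.*

*Proof.* (a) Since $\xi_I$ has both signs, some $v$ is positive on the $\alpha_i$ with $i\in I$ and zero on the other weights. Then $N=\Gamma^v$. If $\mathring P_{N'}$ meets this face, all vertices of $N'$ minimize $\langle\psi,v\rangle$, so $N'\subseteq\Gamma^v$.

(b) If $\dim P_{\Gamma^v}\le1$, then $\Gamma^v$ is a vertex or an edge by (2), hence a cell $N_I$. The relation $\sum_{i\in I}\xi_i\langle\alpha_i,v\rangle=0$ forces both signs in $\xi_I$.

(c) For $v\neq0$, the minimum of $\langle\psi,v\rangle$ equals $-\sum_j\langle\alpha_j,v\rangle$ at a minimizing vertex, and this is negative. ∎

Let $P^s$ be the union of the $P_N$ with $N$ short, and let $P^t=P\setminus P^s$. Then $P^s$ is connected, while $P^t$ is convex and contains $0$.

Glue the polytopes of all cells along their common subcells. This gives a compact complex $K$ and a map $\psi\colon K\to P$ that is the inclusion on each polytope. By Lemma 3.2(a), $K^t=\psi^{-1}(P^t)$ is the union of the open tall cells.

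Choose an integral linear right inverse $\sigma\colon\Lambda\to\mathbb Z^n$ of $y\mapsto\sum y_j\alpha_j$, and put $\ell_i=\sigma_i+1$. Then $\rho(\ell(x))=x$. Define concave functions
$$h_N^+=\min_{i\in I,\ \xi_i>0}\frac{\ell_i}{\xi_i},\qquad h_N^-=\min_{i\in I,\ \xi_i<0}\frac{\ell_i}{|\xi_i|}.$$
For tall $N$ we take $\xi_I\ge0$ and use only $h_N=h_N^+$.

For any choice of $p$ and $\sigma$, we have $\sum_{i\in I}\sigma_i(u)\alpha_i=u$ in $\Lambda/L_N$. Two choices therefore change $(\ell_i)_{i\in I}$ by $\lambda\xi_I$, with $\lambda$ integral linear, and change $h_N^\pm$ by $\pm\lambda$. Write $f\equiv f'$ if $f-f'$ is an integral affine function. Then $h_N^\pm$ is well defined up to $\equiv$, and $h_N^++h_N^-$ is well defined for short $N$. The functions $h_N^\pm$ are affine on $P_N$.

### 3.3 Colors

For tall $N$, let $m_N(x)$ be the sum of the $\xi_i$ over the indices that attain the minimum $h_N(x)$. Put
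$$Z_N=\{x\in\mathfrak t^*: m_N(x)\ge2,\ \ \ell_i(x)\ge0\text{ for all } i\in I\text{ with }\xi_i=0\}.$$

**Lemma 3.3.** *Let $N$ be tall and $o\in\mathring P_N\subset K^t$.*

*(a) The map $\psi$ takes an open neighborhood $U$ of $o$ homeomorphically onto $B\cap Z_N$, for some open ball $B$.*

*(b) Let $x\in B\cap P$. If $x\in\psi(U\cap\mathring P_{N'})$, then $h_N\equiv h_{N'}$ near $x$. If $x\notin\psi(U)$, then $h_N\equiv0$ near $x$.*

*(c) $Z_N$ is star-shaped with respect to $0$.*

*Proof.* Put $y(x)=\ell(x)-h_N(x)\xi$. It is the only point of $\rho^{-1}(x)$ whose coordinates with $i\in I$ and $\xi_i>0$ are non-negative and not all positive.

By (3.1), a point $x$ near $\psi(o)$ lies in $\mathring P_{N_J}$ exactly when $y_i(x)\geq0$ for $i\in I$ and $J=\{i\in I:y_i(x)=0\}$. This $J$ indexes a cell exactly when $m_N(x)\ge2$. So the open cells around $o$ have disjoint images that fill $Z_N$ near $\psi(o)$, which proves (a).

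Near $x$, only the indices attaining the minimum at $x$ affect $h_N$. If $m_N(x)=1$, there is just one, and it has $\xi_i=1$. This proves (b).

For (c), use $\ell_i((1-t)x)=(1-t)\ell_i(x)+t$. The inequalities $\ell_i\ge0$ are clearly preserved. Suppose that $m_N((1-t)x)=1$ for some $0<t<1$, with minimizing index $i$. For every other $j\in I$ with $\xi_j>0$,
$$(1-t)\Big(\ell_i(x)-\frac{\ell_j(x)}{\xi_j}\Big)<t\Big(\frac1{\xi_j}-1\Big)\le0 .$$
Hence $m_N(x)=1$. Since $Z_N$ is closed, (c) follows. ∎

A **color** is a connected component $K_c$ of $K^t$. Put $S_c=\psi(K_c)$.

**Proposition 3.4.** *The map $\psi\colon K_c\to S_c$ is a homeomorphism. The set $S_c$ is closed in $P^t$ and star-shaped with respect to $0$.*

*Proof.* For $o\in K^t$, consider the path $t\mapsto(1-t)\psi(o)$, $0\le t\le 1$, in $P^t$. By Lemma 3.3(a) and (c), a partial lift starting at $o$ can always be continued for a short time. A lift on $[0,t_0)$ converges as $t\to t_0$, because $K$ is compact and $\psi$ has finite fibers. So the whole path lifts. Since $\psi$ is locally injective, two lifts that agree at one time agree at all times.

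Cover the lifted path by finitely many neighborhoods as in Lemma 3.3(a). By (c), the lifts starting near $o$ pass through the same neighborhoods and depend continuously on their starting point. Their endpoint lies in the finite set $\psi^{-1}(0)$, so it is constant on each color.

If $o,o'\in K_c$ have the same image, their lifts cover the same path and have the same endpoint. Hence $o=o'$. The remaining claims follow because $\psi\colon K^t\to P^t$ is proper. ∎

### 3.4 The Concave Functions

Add two auxiliary colors with $S_c=\emptyset$.

**Proposition 3.5.** *There are concave, rational, piecewise affine functions $f_c\colon P\to\mathbb R$, one for each color, with the following properties. Put $g=\sum_cf_c$.*

*(a) Near a point of $\mathring P_N$, with $N$ tall of color $c$, we have $f_c\equiv h_N$. Near a point of $P^t\setminus S_c$, we have $f_c\equiv0$.*

*(b) For short $N$ there are distinct colors $c^+,c^-$ such that, near a point of $\mathring P_N$,*
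$$f_{c^\pm}\equiv h_N^\pm,\qquad f_c\equiv0\ \text{ for all other }c,\qquad g=h_N^++h_N^-.$$

*(c) $g=0$ on $P^s$, and $g>0$ on $P^t$.*

*Proof.* By Proposition 3.4 and Lemma 3.3(b), the germs prescribed in (a) are compatible up to integral affine functions. As $P^t$ is simply connected, they come from a function $f_c$ on $P^t$. It is locally concave, hence concave.

Let $N=N_I$ be short, and let $B$ be a small ball around $x_0\in\mathring P_N$. By Lemma 3.2(a), only cells containing $N$ meet $\psi^{-1}(B)$. By (3.1), $h_N^++h_N^-\ge0$ on $B\cap P$. Equality holds exactly where the point of $\rho^{-1}(x)$ has vanishing coordinates for both signs of $\xi_I$, that is, on $P^s$.

Put $I^\pm=\{i\in I:\pm\xi_i\ge0\}$. Each tall cell containing $N$ is $N_J$ with $J\subseteq I^+$ or $J\subseteq I^-$. Those of the first kind all contain $N_{I^+}$, so they have one color $c^+$. Define $c^-$ likewise. If there are no cells of one kind, use an auxiliary color for it.

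Suppose both $N_{I^+}$ and $N_{I^-}$ are cells. For small $\varepsilon>0$, the point
$$x_0+\varepsilon\sum_{i\in I,\ \xi_i<0}|\xi_i|\alpha_i\;=\;x_0+\varepsilon\sum_{i\in I,\ \xi_i>0}\xi_i\alpha_i+\varepsilon\sum_{j\notin I}\xi_j\alpha_j$$
lies in the relative interiors of both of their polytopes. Proposition 3.4 then gives $c^+\ne c^-$.

Now apply the argument of Lemma 3.3(a) and (b) to $\ell\mp h_N^\pm\xi$. On the connected set $B\cap P^t$ it gives $f_{c^\pm}\equiv h_N^\pm$, and $f_c\equiv0$ for the other colors. In particular, each $f_c$ extends to a piecewise affine function on $P$.

The difference $g-h_N^+-h_N^-$ is integral affine near $x_0$. This affine function depends locally constantly on $x_0\in P^s$, because $h^\pm_{N'}=h^\pm_N$ near nearby points of a short cell $N'\supseteq N$. Since $P^s$ is connected, it is the same for all $x_0$. Subtracting it from one of the $f_c$ proves (b).

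Finally, $g$ vanishes on $P^s$, which contains the vertices of $P$. So $g\geq0$ by concavity. If the relative interior of a face lies in $P^t$, then $g$ is positive on it near a vertex, and hence on all of it. This proves (c). ∎

## 4 Constructing the Fano Variety

### 4.1 The Variety and its Charts

Choose distinct points $a_c\in\mathbb P^1$, one for each color. Put $f_a=f_c$ if $a=a_c$, and $f_a=0$ for all other $a$. For $k>0$ and $x\in P\cap\frac1k\Lambda$, let
$$R_{k,kx}=\{s\in\mathbb C(\mathbb P^1):\operatorname{ord}_as\ge-kf_a(x)\text{ for all }a\}.$$
By concavity, $R=\mathbb C\oplus\bigoplus R_{k,kx}$ is a domain graded by $\mathbb Z\oplus\Lambda$.

Each $R_{k,kx}$ is spanned by functions whose divisor is supported on the points $a_c$. Thus $R$ is a quotient of the semigroup algebra of a rational polyhedral cone, and it is finitely generated. Let $X=\operatorname{Proj}R$, with the action of $T_{\mathbb C}$ given by the $\Lambda$-grading.

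For $0\neq s\in R_{k,kx}$, put $\Omega_s=\{a:\operatorname{ord}_as=-kf_a(x)\}$. Let $C_x$ be the tangent cone of $P$ at $x$, and let $f_a'(x;u)$ denote the directional derivative. Multiplying by high powers of $s$ shows that the open set $X_s=\{s\ne0\}$ has coordinate ring
$$\mathbb C[X_s]=\bigoplus_{u\in C_x\cap\Lambda}\{r\in\mathbb C(\mathbb P^1):\operatorname{ord}_ar\ge-f'_a(x;u)\text{ for all }a\in\Omega_s\}\,\chi^u.\tag{4.1}$$

For a vertex $p$ of $\Gamma$, put $x=\psi(p)$. We choose $s_p\in R_{k,kx}$, with $k$ sufficiently divisible, as follows.

- If $p$ is short, then $g(x)=0$. Take any $s_p\neq0$, so that $\Omega_{s_p}=\mathbb P^1$.
- If $p$ is tall of color $c$, then $g(x)>0$. Take $s_p$ with $\Omega_{s_p}=\mathbb P^1\setminus\{a_{c'}:c'\ne c\}$.

**Lemma 4.1.** *$X_{s_p}$ is an invariant neighborhood of the origin in $\mathbb C^n$, on which $T$ acts with the weights of $\Gamma$ at $p$.*

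*Proof.* Suppose $p$ is short. By Proposition 3.5(b), the derivatives $f'_a(x;\cdot)$ differ from those of $h_p^+$, $h_p^-$ or $0$ by integral linear functions with sum zero. Divisors of degree zero on $\mathbb P^1$ are principal. So we can remove these linear functions by rescaling the $\chi^u$, multiplicatively in $u$, by rational functions.

Let $\tau$ be a coordinate with zero $a_{c^+}$ and pole $a_{c^-}$. Then (4.1) has a basis consisting of the $\tau^j\chi^u$ with
$$\sigma(u)+j\xi\in\mathbb Z^n_{\ge0}.$$
The map $(u,j)\mapsto\sigma(u)+j\xi$ is an isomorphism $\Lambda\oplus\mathbb Z\to\mathbb Z^n$. So the ring is $\mathbb C[z_1,\dots,z_n]$, with $z_i$ of degree $\alpha_i$.

If $p$ is tall, take $\tau$ with zero $a_c$ and with pole at another of the points $a_{c'}$. The same computation gives $\mathbb C[z_1,\dots,z_n]$ with $\tau=z^\xi$, localized at finitely many elements $\tau-b$ with $b\ne0$. ∎

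Denote the origin of this chart by $0_p$.

**Lemma 4.2.** *The points $0_p$ are distinct, and they are all the fixed points of $X$. The variety $X$ is smooth.*

*Proof.* Let $z$ be a fixed point, and choose $s\in R_{k,kx}$ with $z\in X_s$. A homogeneous function that is non-zero at $z$ has degree zero. So $x$ is determined by $z$, and $\mathbb C[X_s]$ has no homogeneous unit of non-zero degree.

Suppose $x\in\mathring P_N$ with $N$ short. All $f_a$ are affine on $P_N$, and their sum vanishes there. If $\dim P_N>0$, then (4.1) contains a unit of non-zero degree parallel to $P_N$. So $N$ is a vertex $p$, and $z=0_p$.

Suppose $x\in P^t$. For divisible $k$, the ring $\bigoplus_mR_{mk,mkx}$ is the section ring of an ample line bundle on $\mathbb P^1$. Evaluation at $z$ determines a point $a\in\mathbb P^1$ such that an element $s'$ of this ring is non-zero at $z$ exactly when $a\in\Omega_{s'}$. We may therefore assume that
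$$\Omega_s=\mathbb P^1\setminus\{a_{c'}:a_{c'}\ne a\}.$$
If $f_a$ were affine on a rational segment of $P$ having $x$ as an interior point, (4.1) would again contain a unit of non-zero degree. The point $x$ is not a vertex of $P$. So Proposition 3.5(a) forces $a=a_c$ and $x=\psi(p)$ for a tall vertex $p$ of color $c$. Hence $z=0_p$.

The point $x$, together with $a$ in the tall case, determines $p$, by Lemma 3.2(a) and Proposition 3.4. So the $0_p$ are distinct. The complement of the charts is closed, invariant and without fixed points. It is empty by Borel's fixed point theorem. ∎

**Lemma 4.3.** *The GKM graph of $X$ is $\Gamma$.*

*Proof.* Let $e=(p,q)$ be an edge. Put $a=a_c$, where $c$ is the color of $e$ if $e$ is tall, and is arbitrary if $e$ is short.

The graph of $f_a$ over $P_e$ is an edge of the polyhedron $\{(x,b):x\in P,\ b\le f_a(x)\}$. For short $e$ this holds because $P_e$ is an edge of $P$ on which $f_a$ is affine. For tall $e=N_I$, the polyhedron is locally $\{y_i\ge0,\ i\in I\}$ in the coordinates $y=\ell(x)-b\xi$, after an affine shear. The two endpoints are vertices, since each comes from a tall vertex of $\Gamma$ or lies over a vertex of $P$.

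It follows that the elements $s\in R_{k,kx}$ with $x\notin P_e$ or $a\notin\Omega_s$ span a prime ideal. The quotient has graded pieces of dimension at most one, and their degrees span the cone over $P_e$. So the ideal defines an irreducible invariant curve.

The ideal contains neither $s_p$ nor $s_q$, so the curve joins $0_p$ to $0_q$. Its tangent weight at $0_p$ is parallel to $\psi(q)-\psi(p)$, and thus equals $w(e)$ by (2). These curves account for all $n$ weights at each fixed point. ∎

### 4.2 Proof of Theorems 1.2 and 1.3

*Proof of Theorem 1.2.* Let $\Gamma$ be positive and satisfy the Todd condition. By Lemmas 4.2 and 4.3, it is the graph of a smooth projective variety $X$. The class $c_1(X)$ takes the positive values $\mathcal C_1(e)$ on the invariant spheres. So $X$ is Fano by Lemma 2.3.

Conversely, a smooth Fano variety with a GKM action is a positive Hamiltonian GKM space. Its graph satisfies the Todd condition by Lemma 2.1. ∎

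*Proof of Theorem 1.3.* Lemma 2.1 and Theorem 1.2 give $X$. Lemma 2.1 applies to both $M$ and $X$, so Theorem 2.2 gives (a) and (b).

Let $M$ be Hamiltonian. We saw in Subsection 2.1 that the assumptions then hold. By [GKM], the values of $\phi$ at the fixed points define a class in $H^2_T(X;\mathbb R)$. Its image in $H^2(X;\mathbb R)$ has the same positive values on the invariant spheres as $[\omega]$. By Lemma 2.3 it contains a Kähler form, which we average over $T$. After a translation, the moment map of this form agrees with $\phi$ on the fixed points. ∎

**Remark 4.4.** Section 5.3 of [CK] contains a positive graph with one local minimum that is not Hamiltonian. In that graph, the edges whose weight has even first coordinate form a hexagon with two local minima. So the Todd condition must also be imposed on proper isotropy subgraphs.

## 5 Equivariant Symplectomorphisms in Dimension Six

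Let $M$ be a positive Hamiltonian GKM space with $n=3$ and $d=2$. Let $M'$ be the Kähler Fano threefold given by Theorem 1.3. The two spaces have the same graph, the same moment values at the fixed points and the same moment polygon $\Delta$. They have the same Duistermaat–Heckman measure, because it is determined by the fixed point data [GLS].

The cells of $\Gamma$ are the graphs of the proper isotropy submanifolds, all of which are toric. The short ones lie over the vertices and edges of $\Delta$, and every fiber over $\partial\Delta$ is a single orbit. Over the interior $\Delta^\circ$ the space is tall. Its genus is zero, as one sees in a Darboux chart over a vertex.

The exceptional orbits over $\Delta^\circ$ are the non-free ones. They form the orbit spaces of the open tall cells, and the moment map identifies each of these with the relative interior of a polytope. Hence the exceptional orbits of $M$ and $M'$ are identified, together with their isotropy representations. Let $\Sigma_c$ be the set of those of color $c$.

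### 5.1 Paintings

**Lemma 5.1.** *The map $\phi$ is injective on $\Sigma_c$. Every point of $\Delta^\circ\setminus\phi(\Sigma_c)$ can be joined to $\partial\Delta$ by a path avoiding $\phi(\Sigma_c)$.*

*Proof.* The domains of linearity of $f_c$ divide $P$ into convex polygons. By Proposition 3.5, the edges of this subdivision are the segments $P_e$ with $e$ short or of color $c$. The two-dimensional cells of color $c$ are among the polygons.

Each polygon is bounded by a cycle in $\Gamma$. The image of this cycle under $\phi$ has the same edge directions, so it bounds a convex polygon with the same angles. Choose homeomorphisms between corresponding polygons that are affine on edges. They glue to a local homeomorphism $P\to\Delta$, which is a covering and hence a homeomorphism.

This homeomorphism takes the open cells of color $c$ to their images under $\phi$. Both claims now follow from Proposition 3.4, using outward radial paths in $P$. ∎

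**Lemma 5.2.** *Over a compact convex polygon $\Delta'\subset\Delta^\circ$, any two paintings are homotopic through paintings.*

*Proof.* Triangulate $\Delta'$ so that the sets $S_c'=\phi(\Sigma_c)\cap\Delta'$ are subcomplexes. By Lemma 5.1, a painting is a family of maps $\pi_c\colon S'_c\to S^2$ that take distinct values on overlaps. We extend these maps to $\Delta'$ one at a time, keeping this property.

Fix $c$. Form a graph whose nodes are the exterior of $\Delta'$ and the triangles not in $S'_c$. Join two nodes across each common edge that is not in $S'_c$. This graph is connected by Lemma 5.1. Choose a spanning tree rooted at the exterior, and call the edge between a triangle and its parent its *exit*.

Over a simplex, the values allowed for $\pi_c$ form a trivial bundle whose fiber is a punctured sphere. This fiber is connected, so we can extend $\pi_c$ over all vertices and over all edges that are not exits.

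Now treat the triangles, starting from the leaves of the tree. When a triangle is reached, $\pi_c$ is defined on all its edges except its exit. Choose $\pi_c$ on the exit so that the boundary loop is null-homotopic in the fiber over the triangle. The exit may carry more punctures than the triangle, and a small perturbation avoids them. Then extend over the triangle.

In the end we have a map from $\Delta'$ to a configuration space of $S^2$. The polygon is contractible and the configuration space is connected. So this map is homotopic to any given constant map. ∎

By Theorem 2.4, $M$ and $M'$ are therefore isomorphic over the interior of $\Delta'$.

### 5.2 Extension over the Boundary

We use the local models $Y=T\times_H(\mathbb C^k\times\mathfrak h^0)$, with central orbit $O$.

**Lemma 5.3.** *Let $F$ be an equivariant symplectomorphism defined near $O$ that preserves $O$ and the moment map. Then $F$ agrees near $O$ with the time-one map of an invariant Hamiltonian supported in an arbitrarily small neighborhood of $O$.*

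*Proof.* Conjugate $F$ by $[\theta,z,\nu]\mapsto[\theta,tz,t^2\nu]$. Since $F$ preserves $\nu$, this gives a smooth isotopy of germs from $F$ to a map $[\theta,z,\nu]\mapsto[\theta\theta_0,Az,\nu]$. Here $A$ lies in the centralizer of $H$ in the linear symplectic group. This centralizer is connected, so the isotopy can be continued to the identity.

The generating vector fields are symplectic, invariant and tangent to the isotropic orbit $O$. They therefore have invariant Hamiltonians near $O$, which we cut off. ∎

We also use the following standard consequences of Smale's theorem [Sm].

- The group of compactly supported diffeomorphisms of an open disc is connected.
- For an open annulus, the components of this group are represented by the powers of a Dehn twist.
- For a sphere with at most two cone points, placed at the poles, the loop of rotations about the axis generates the fundamental group of the orbifold diffeomorphism group.

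**Proposition 5.4.** *There is a $\phi$-diffeomorphism $M/T\to M'/T$.*

*Proof.* At a short vertex $p$ we may write $\xi=(m_1,m_2,-m_3)$ with all $m_i>0$. So exactly one tall edge starts at $p$, with weight $\alpha_3$. Darboux charts identify both spaces with a part of $\mathbb C^3$ over a neighborhood of $\phi(p)$. This gives an isomorphism $F_p$ there.

Choose a point $x_p$ in that neighborhood, on the image of the tall edge, and let $D$ be the convex hull of the $x_p$. If each $x_p$ is close enough to $\phi(p)$, the segments $[\phi(p),x_p]$ cut the closure of $\Delta\setminus D$ into convex quadrilaterals, one for each edge of $\Delta$. The critical values in such a quadrilateral are that edge and the two adjacent segments. By Subsection 5.1, there is an isomorphism $F$ over a neighborhood of $D$.

*Step 1: we arrange that $F=F_p$ over a neighborhood of $x_p$.* Work in the Darboux chart, so that $F_p$ is the identity. Let $\tau=z_1^{m_1}z_2^{m_2}/z_3^{m_3}$. Over a small disc $B$ around $x_p$, the map $(\phi,\tau)$ identifies the quotient with $B\times\mathbb P^1$. It is a diffeomorphism away from the exceptional orbits.

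Over $x_p$ there is an exceptional orbit at $\tau=0$, and there is one at $\tau=\infty$ if $m_3\ge2$. Their stabilizers have different dimensions, so $F$ preserves each of them. By Lemma 5.3, we may assume that $F$ is the identity near them. After shrinking $B$, the induced map is a smooth family of compactly supported diffeomorphisms of a disc or of an annulus.

In the case of an annulus, we compose with a map $(x,\tau)\mapsto(x,e^{i\beta(x,|\tau|)}\tau)$. Here $\beta=0$ for small $|\tau|$ and for $x$ near $\partial B$. For large $|\tau|$, the function $\beta$ depends only on $x$, and it equals $2\pi j$ near $x_p$. This map is a $\phi$-diffeomorphism, since it lifts to a rotation of $z_3$. A suitable integer $j$ removes the Dehn twists near $x_p$.

In both cases, the family is now homotopic to the identity near $x_p$. Cutting off the homotopy by a function of $x$ makes it the identity over a neighborhood of $x_p$.

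The maps $F$ and $F_p$ now glue to a $\phi$-diffeomorphism, again called $F$. It is defined over a neighborhood of $D\cup\bigcup_p[\phi(p),x_p]$.

*Step 2: we extend $F$ over each quadrilateral.* The part still missing lies in a slightly smaller quadrilateral $Q$. Its bottom side is in an open edge of $\Delta$, and $F$ is defined near its other three sides. Near the two bottom corners, $F$ is given by the maps $F_p$.

Let $Y=T\times_H(\mathbb C^2\times\mathfrak h^0)$ be the local model along the edge. The equivariant symplectic neighborhood theorem identifies both spaces with $Y$ near the bottom side. By Lemma 5.3, we can choose the identifications so that $F$ is the identity near the bottom corners. The rest of $Q$ consists of regular values. So parallel transport along invariant connections extends the identifications over $Q$, as equivariant diffeomorphisms preserving the moment maps.

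Above the bottom side, $Y/T$ is a trivial bundle with fiber $S^3/H$, a sphere with at most two cone points. There, $\phi$-diffeomorphisms are smooth families of orbifold diffeomorphisms. Along the three upper sides of $Q$, the map $F$ is thus a loop of orbifold diffeomorphisms based at the identity.

Near the bottom side, define $F$ to be the rotation of the fibers by an angle $\beta(\nu)$, where $\beta=0$ near one corner and $\beta=2\pi j$ near the other. It lifts to a rotation of one coordinate of $\mathbb C^2$, so it is a $\phi$-diffeomorphism. For a suitable $j$, the resulting loop around $Q$ is null-homotopic. The family then extends smoothly over $Q$. ∎

### 5.3 Proof of Theorem 1.4

The space $M/T$ is the union of a copy of $\partial\Delta$ and the open set $\Delta^\circ\times S^2$. Consider the exact sequence
$$H^1(\partial\Delta)\to H^2_c(\Delta^\circ\times S^2)\to H^2(M/T)\to0$$
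with integer coefficients. Comparison with the pair $(\Delta,\partial\Delta)$ shows that the first map is an isomorphism. Hence $H^2(M/T;\mathbb Z)=0$, and the same holds for $M'$. The theorem follows from Proposition 5.4 and Theorem 2.5. ∎

**Remark 5.5.** Positivity cannot be weakened to $\mathcal C_1\ge0$ if one wants an invariant Kähler structure. Tolman's example [To] has no such structure. Its weights give $\mathcal C_1=0$ on the edge joining the two interior fixed points, and $\mathcal C_1>0$ on the other edges.

## 6 Positive Spaces that are not Fano

### 6.1 An Equivariant Bundle over $\mathbb P^3$

We describe an equivariant form of the bundle of Atiyah and Rees [AR] with trivial Chern classes; compare [GKZ2].

Let $T=(S^1)^3$ act on $\mathbb P^3$ through the last three coordinates. Choose a moment map $\mu\colon\mathbb P^3\to\mathbb R^3$ with $0$ in the interior of its image, and put $\chi(t)=t_1t_2t_3^{-1}$. Let $U_0$ be the set of free orbits, which is the product of $T$ and an open simplex. Let $\theta\colon U_0\to S^1$ be $\chi$ applied to the first factor.

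On $U_1=\{\mu\ne0\}$, let $\Pi$ be the orthogonal projection of $\mathbb C^2$ onto the line $\mu/|\mu|\in S^2=\mathbb P^1$. For $\lambda\in S^1$ put
$$\gamma(\lambda)=\lambda\Pi+(1-\Pi).$$
Let $T$ act trivially on the fibers of $U_0\times\mathbb C^2$, and by $\gamma(\chi(t))$ on the fibers of $U_1\times\mathbb C^2$. The gluing $w_1=\gamma(\theta)w_0$ is equivariant and defines a rank two bundle $E$. It is trivial over a coordinate hyperplane, so $c_1(E)=c_2(E)=0$.

**Lemma 6.1.** *$E$ is not trivial as a complex vector bundle.*

*Proof.* Both $E$ and $T\mathbb P^3$ have unique spin structures. So the zero set of a transverse section of $E$ is a spin surface, whose spin bordism class does not depend on the section. This class is zero if $E$ is trivial.

Take the section $w_1=e_1$ over $\{|\mu|\ge\varepsilon\}$. Over $\{|\mu|=\varepsilon\}$ it is
$$w_0=e_1+(\bar\theta-1)\Pi e_1,$$
a function of $(\theta,\mu)\in S^1\times S^2$ with values in $S^3$. The value $-e_1$ is attained only at $\theta=-1$, $\Pi e_1=e_1$, and it is regular. So this map has degree $\pm1$. It therefore extends to a map $S^1\times D^3\to\mathbb C^2$ with exactly one zero, which is non-degenerate.

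The resulting section is invariant under $T'=\ker\chi\cong(S^1)^2$, and its zero set $Z$ is one free $T'$-orbit. Let $(v_1,v_2,v_3)$ be a circle in $T'$. At $[1:0:0:0]$ it acts trivially on $E$. The sum of its weights on the tangent space there is $v_1+v_2+v_3=2v_3$, which is even.

So every circle in $T'$ lifts to both spin structures, and hence to the spin structure of $Z$. This spin structure is therefore the translation invariant one on the torus, which does not bound. ∎

Let $W=\mathbb P(E)$. Add to the pullback of the Fubini–Study form a small multiple of an invariant closed form that is positive on the fibers. This gives an invariant symplectic form, and the action is Hamiltonian because $W$ is simply connected.

The weights at a fixed point are those of $\mathbb P^3$ together with $\pm\chi$, so the action is GKM. The invariant spheres are the fibers over the fixed points, with $\mathcal C_1=2$, and two sections over each invariant line, with $\mathcal C_1=4$. Thus $W$ is positive.

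Let $x$ be the pullback of the hyperplane class, and let $y$ be the fiberwise hyperplane class. Then
$$H^*(W;\mathbb Z)=\mathbb Z[x,y]/(x^4,y^2),\qquad c_1(W)=4x+2y .$$

**Lemma 6.2.** *The class $y$ is not the pullback of an integral class under a map $W\to S^2$.*

*Proof.* Such a map would have degree $\pm1$ on the fibers. It would give a fiber homotopy equivalence $W\to\mathbb P^3\times S^2$, so $W\to\mathbb P^3$ would have a section. Then $E$ would be a sum of two line bundles. Since $c_1(E)=c_2(E)=0$, both would be trivial, contradicting Lemma 6.1. ∎

### 6.2 Proof of Theorem 1.5

The product $M=W\times(\mathbb P^1)^{n-4}$ is a positive Hamiltonian GKM space of complexity one. It remains a positive Hamiltonian GKM space for a generic subtorus of any dimension $d\ge2$. It is spin, and its cohomology ring is that of $\mathbb P^3\times(\mathbb P^1)^{n-3}$, with generators $x,y,y_1,\dots,y_{n-4}$.

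Suppose that a smooth Fano variety $X$ is homotopy equivalent to $M$. Then $c_1(X)$ is divisible by two, so every extremal ray of $X$ has length at least two. We determine the nef cone of $X$ by an argument due to Wiśniewski [W2].

Let $\zeta$ be a rational class in the relative interior of a facet of the nef cone. It is the pullback of an ample class under the contraction $f$ of an extremal ray. Let $Z$ be a component of maximal dimension $e$ of the locus of this ray; the case $Z=X$ is allowed.

By [W1, Theorem 1.1], the dimension of the locus plus the dimension of any component of a non-trivial fiber is at least $n-1$ plus the length of the ray. This gives $\dim f(Z)\le2e-n-1$. Therefore
$$\zeta^{2e-n}\cdot[Z]=0,\qquad 0\ne[Z]\in H^{2(n-e)}(X;\mathbb Q),$$
and $\zeta$ fails the hard Lefschetz property.

On the other hand, a class whose coordinates in the generators are all non-zero has the hard Lefschetz property. Indeed, a ring automorphism takes it to a Kähler class of $\mathbb P^3\times(\mathbb P^1)^{n-3}$. So every facet of the nef cone lies in a coordinate hyperplane. The cone contains no line, so it is an orthant.

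In particular, $y$ or $-y$ is nef. By the base point free theorem, it is the pullback of an ample line bundle under a morphism with connected fibers onto a normal variety $C$. Since $y\ne0$ and $y^2=0$, the variety $C$ is a curve. Since $X$ is simply connected, $C=\mathbb P^1$.

The composite $W\hookrightarrow M\simeq X\to\mathbb P^1$ contradicts Lemma 6.2. ∎
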